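\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}{{\noindent\bf Proof.}}{\hfill $\Box$\par\vskip3mm}

\newcommand{\Hom}{{\rm Hom}}
\newcommand{\End}{{\rm End}}
\newcommand{\Gr}{{\rm Gr}}
\newcommand{\Bb}{\mathcal{B}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Ii}{\mathcal{I}}
\newcommand{\Mm}{\mathcal{M}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Zz}{\mathcal{Z}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}

\begin{document}
\title{Brauer's determinant theorem for braided tensor categories}
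\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By a theorem of Brauer, the Cartan determinant of a finite group in characteristic $p$ is a power of $p$. We show that the Cartan determinant of every braided finite tensor category over an algebraically closed field of characteristic $p$ is either $0$ or, up to sign, a power of $p$. This covers all finite dimensional quasitriangular Hopf and quasi-Hopf algebras, and all Drinfeld doubles. More precisely, for a prime $\ell\neq p$, every character modulo $\ell$ of the Grothendieck ring which vanishes on the projective objects comes from such a character in characteristic $0$. We give applications to exact module categories, to Hopf subalgebras and to the dimensions of projective modules. Examples show that the value $0$ cannot be excluded, and that in this case the cokernel of the Cartan matrix can have torsion prime to $p$. For tensor categories without a braiding we obtain only a partial result.
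\end{abstract}

\section*{Introduction}

Let $A$ be a finite dimensional algebra over an algebraically closed field $K$ of characteristic $p$, with indecomposable projective modules $P_1,\dots,P_n$. The numbers $\dim\Hom(P_i,P_j)$ form the Cartan matrix of $A$. Its determinant can be any positive integer, even if $A$ is a symmetric algebra, as one sees from $K[x]/(x^m)$. For the group algebra of a finite group, however, Brauer \cite{Br} proved that it is a power of $p$. The standard proof goes through representations in characteristic $0$ and induction from elementary subgroups; see \cite[Part III]{Se}.

\vspace{.5cm}

It is natural to ask how much of this holds for a finite dimensional Hopf algebra $H$, where neither of these tools is available. Cartan matrices of Hopf algebras were studied by Lorenz \cite{L}. He showed that if $H$ is not semisimple and the square of its antipode is inner, then the Cartan determinant is $0$ in $K$. Etingof and Ostrik \cite{EO} extended this to finite tensor categories whose double dual functor is isomorphic to the identity as an additive functor. These results say that $p$ divides the determinant, and give no information on the other primes. The determinant can also be $0$ as an integer, as happens for the restricted enveloping algebra of $\mathfrak{sl}_2$. So the question to ask is the following.

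\begin{quote}
{\it If the Cartan determinant of a finite tensor category in characteristic $p$ is not $0$, is it a power of $p$, up to sign?}
\end{quote}

\noindent We know of no printed statement of this as a conjecture, and the positive answers known to us concern particular families. Besides groups, the main one consists of the symmetric categories ${\rm Ver}_{p^n}$, whose Cartan matrices were computed by Benson, Etingof and Ostrik \cite{BEO}.

\vspace{.5cm}

Our main result, Theorem \ref{main}, answers the question for all braided finite tensor categories. No fiber functor, ribbon structure or lifting to characteristic $0$ is assumed. It follows from a statement about an arbitrary thick ideal in an arbitrary braided tensor category (Theorem \ref{char}), and it has a local refinement (Theorem \ref{local}) which also says something when the determinant is $0$. We do not settle the question for all finite tensor categories, nor for all involutory Hopf algebras. Without a braiding, we answer it when the Drinfeld center has nonzero Cartan determinant (Corollary \ref{center}).

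\vspace{.5cm}

The proofs adapt two known ideas. The first is the construction of Adams operations from the eigenspaces of a cyclic permutation of $X^{\otimes\ell}$. This goes back to Atiyah \cite{At}, and was used for modular representations by Kervaire \cite{Ke} and Benson \cite{Be}. The second is that a lift of the Frobenius map prevents $\ell$ from being nilpotent in a nonzero ring, which is familiar from $\lambda$-rings and from Joyal's $\delta$-rings \cite{J}. In a braided category the cyclic braid need not have order $\ell$, so the usual construction does not apply as it stands. We weight its eigenvalues by a character of $K^\times$ with values in the roots of unity of $\ell$-power order. We do not claim that the resulting operation is multiplicative. It is additive, it fixes $1$, and it satisfies the Frobenius congruence inside every thick ideal, and these three properties are enough.

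Section 1 contains this construction and the general theorems. In Section 2 we apply them to finite tensor categories and Hopf algebras. Section 3 gives examples which mark the limits of the results.

\section{The general results}

Throughout, $K$ is an algebraically closed field of characteristic $p\geq 0$. Tensor categories are understood as in \cite{EGNO}. In particular, they are abelian, objects have finite length, morphism spaces are finite dimensional, $\otimes$ is exact in each variable, and the unit object $\one$ is simple. We omit the associativity constraints.

Let $\Bb$ be a braided tensor category. Its Grothendieck ring $G=\Gr(\Bb)$ is commutative, and it is free as an abelian group on the classes of the simple objects. A {\it thick ideal} of $\Bb$ is a nonempty class $\Ii$ of objects which is closed under isomorphisms, finite direct sums, direct summands, and tensor products with arbitrary objects. The classes of the objects of $\Ii$ span an ideal of $G$, which we denote by $I$. Every element of $I$ has the form $[P]-[Q]$ with $P,Q\in\Ii$.

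Fix a prime $\ell\neq p$. Let $\mu\subset\CC^\times$ be the group of all roots of unity of $\ell$-power order, let $\Oo=\ZZ[\mu]\subset\CC$, and let $\mm$ be the ideal of $\Oo$ generated by the elements $\xi-1$, $\xi\in\mu$. Then $\Oo/\mm=\FF_\ell$, and each element of $\mm$ has a power in $\ell\Oo$. We write $G_\Oo=G\otimes\Oo$ and $I_\Oo=I\otimes\Oo$. Since $\Oo$ is flat over $\ZZ$, we may regard $I_\Oo$ as an ideal of $G_\Oo$. From $I_\Oo/\mm I_\Oo=I\otimes\FF_\ell$ we get
\begin{equation}\label{eq.cap}
I\cap\mm I_\Oo=\ell I.
\end{equation}

Let $\omega\in K$ be a primitive $\ell$-th root of unity. The group $\mu$ is divisible, so an embedding $\langle\omega\rangle\rightarrow\mu$ extends to a homomorphism
$$\chi:K^\times\longrightarrow\mu,\qquad \chi(\omega)\neq 1,$$
which we fix. If $f$ is an automorphism of an object $M$, then $f$ is algebraic over $K$. Hence $M=\bigoplus_{\zeta\in K^\times}M_\zeta$, where $f-\zeta$ is nilpotent on $M_\zeta$, almost all $M_\zeta$ are zero, and the projections are polynomials in $f$. We put
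$$[M,f]=\sum_{\zeta\in K^\times}\chi(\zeta)[M_\zeta]\in G_\Oo.$$

\begin{lemma}\label{trace}
Let $f$ be an automorphism of $M$.\\
(i) If $N$ is an $f$-stable subobject of $M$, then $[M,f]=[N,f]+[M/N,f]$.\\
(ii) If $M=\bigoplus_{i\in\ZZ/\ell}M^i$ and $f(M^i)=M^{i+1}$ for all $i$, then $[M,f]=0$.\\
(iii) If $M$ belongs to a thick ideal $\Ii$, then $[M,f]-[M]\in\mm I_\Oo$.
\end{lemma}
\begin{proof}
(i) The projections onto the $M_\zeta$ are polynomials in $f$. So they preserve $N$, and the sequences $0\rightarrow N_\zeta\rightarrow M_\zeta\rightarrow (M/N)_\zeta\rightarrow 0$ are exact.

(ii) Let $t$ be the automorphism of $M$ which acts on $M^i$ by the scalar $\omega^i$. Then $tft^{-1}=\omega f$, so $t$ carries $M_{\omega\zeta}$ isomorphically onto $M_\zeta$. Therefore
$$[M,f]=\sum_\zeta\chi(\omega\zeta)[M_{\omega\zeta}]=\chi(\omega)[M,f].$$
Since $G_\Oo$ is a free module over the domain $\Oo$ and $\chi(\omega)\neq 1$, we get $[M,f]=0$.

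(iii) Each $M_\zeta$ lies in $\Ii$, and $\chi(\zeta)-1\in\mm$.
\end{proof}

\begin{definition}
For an object $X$ of $\Bb$, let $c_X$ be the automorphism of $X^{\otimes\ell}$ given by the braiding $X\otimes X^{\otimes(\ell-1)}\rightarrow X^{\otimes(\ell-1)}\otimes X$. We define
$$\psi(X)=[X^{\otimes\ell},c_X]\in G_\Oo.$$
\end{definition}

In part (iii) of the next proposition it is essential that the congruence holds modulo $\mm I_\Oo$, and not only modulo $\mm G_\Oo$.

\begin{proposition}\label{psi}
(i) $\psi$ is additive on short exact sequences, so it defines a homomorphism of abelian groups $\psi:G\rightarrow G_\Oo$.\\
(ii) $\psi(1)=1$.\\
(iii) If $\Ii$ is a thick ideal and $x\in I$, then $\psi(x)-x^\ell\in\mm I_\Oo$.
\end{proposition}
\begin{proof}
(i) Let $0\rightarrow X'\rightarrow X\rightarrow X''\rightarrow 0$ be exact. Number the factors of $X^{\otimes\ell}$ by $\ZZ/\ell$. For a subset $w\subseteq\ZZ/\ell$, let $X_w\subseteq X^{\otimes\ell}$ be the tensor product with $X'$ in the positions of $w$ and $X$ in the others. Let $\overline{X}_w$ be its quotient with $X'$ in the positions of $w$ and $X''$ in the others. Put $F_j=\sum_{|w|=j}X_w$. As $\otimes$ is exact, we obtain the usual filtration
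$$X^{\otimes\ell}=F_0\supseteq F_1\supseteq\dots\supseteq F_{\ell+1}=0,\qquad F_j/F_{j+1}=\bigoplus_{|w|=j}\overline{X}_w,$$
in which the summand $\overline{X}_w$ is the image of $X_w$.

The braiding is natural in both variables, so $c_X(X_w)=X_{w-1}$, where $w-1$ is the translate of $w$. Thus the filtration is $c_X$-stable, and the induced automorphism of $F_j/F_{j+1}$ carries $\overline{X}_w$ onto $\overline{X}_{w-1}$. Again by naturality, this automorphism is $c_{X''}$ for $j=0$ and $c_{X'}$ for $j=\ell$. If $0<j<\ell$, then $\ZZ/\ell$ acts freely on the subsets with $j$ elements, because $\ell$ is prime. By Lemma \ref{trace}(ii), each orbit contributes $0$. Lemma \ref{trace}(i) now gives $\psi(X)=\psi(X')+\psi(X'')$.

(ii) The automorphism $c_\one$ is the identity of $\one$.

(iii) Write $x=[P]-[Q]$ with $P,Q\in\Ii$. Since $P^{\otimes\ell}$ and $Q^{\otimes\ell}$ lie in $\Ii$, part (i) and Lemma \ref{trace}(iii) give
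$$\psi(x)=\psi(P)-\psi(Q)\equiv [P]^\ell-[Q]^\ell \pmod{\mm I_\Oo}.$$
In the binomial expansion of $x^\ell$ the mixed terms lie in $\ell I$, and $(-1)^\ell\equiv-1$ modulo $\ell$. Hence $x^\ell\equiv[P]^\ell-[Q]^\ell$ modulo $\ell I$, which is contained in $\mm I_\Oo$.
\end{proof}

\begin{theorem}\label{char}
Let $\Ii$ be a thick ideal of a braided tensor category $\Bb$. If $1$ has finite additive order $m$ in $\Gr(\Bb)/I$, then $m$ has no prime divisor different from $p$.
\end{theorem}
\begin{proof}
Suppose that a prime $\ell\neq p$ divides $m$, and form $\psi$ for this prime. By parts (i) and (ii) of Proposition \ref{psi}, the element $m=m\cdot 1$ of $I$ satisfies $\psi(m)=m$. By part (iii) and (\ref{eq.cap}),
$$m-m^\ell\in I\cap\mm I_\Oo=\ell I.$$
Also $m^\ell=m^{\ell-1}\cdot m\in\ell I$, since $\ell$ divides $m^{\ell-1}$. So $m\in\ell I$. As $G$ is torsion free, $m/\ell\in I$, and this contradicts the definition of $m$.
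\end{proof}

When there are finitely many simple objects, the same argument can be carried out at a single maximal ideal.

\begin{theorem}\label{local}
Let $\Ii$ be a thick ideal of a braided tensor category $\Bb$ with finitely many isomorphism types of simple objects. Let $\nn\supseteq I$ be a maximal ideal of $G$ whose residue field has characteristic $\ell\neq p$. Then there is a prime ideal $\mathfrak{q}$ such that $I\subseteq\mathfrak{q}\subset\nn$ and $G/\mathfrak{q}$ has characteristic $0$.
\end{theorem}
\begin{proof}
We use a hat for the tensor product with the ring $\ZZ_\ell$ of $\ell$-adic integers, and we extend $\psi$ to a $\ZZ_\ell$-linear map $\widehat{G}\rightarrow\widehat{G}_\Oo$. As in (\ref{eq.cap}), we have $\widehat{I}\cap\mm\widehat{I}_\Oo=\ell\widehat{I}$. Moreover,
\begin{equation}\label{eq.hat}
\psi(x)-x^\ell\in\mm\widehat{I}_\Oo\qquad\mbox{for all }x\in\widehat{I}.
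\end{equation}
Indeed, $\psi(\widehat{I})\subseteq\widehat{I}_\Oo$ by Proposition \ref{psi}(iii). So modulo $\mm\widehat{I}_\Oo$ both $\psi(x)$ and $x^\ell$ depend only on the class of $x$ in $\widehat{I}/\ell\widehat{I}=I/\ell I$, and we may take $x$ in $I$.

The ring $\widehat{G}$ is commutative and finite over $\ZZ_\ell$, so it is a product of local rings. Let $e$ be the idempotent of the factor which corresponds to $\nn$. Assume that no $\mathfrak{q}$ as in the statement exists. Every prime ideal of $G$ of positive residue characteristic is maximal, so $\nn$ is minimal over $I$. Then the localization $(G/I)_\nn$ is a nonzero finite ring, and it equals its completion $e\widehat{G}/e\widehat{I}$. Hence there is a least integer $a$ with $\ell^ae\in\widehat{I}$, and $a\geq 1$. We have $(\ell^ae)^\ell=\ell^{a\ell}e\in\ell\widehat{I}$, so (\ref{eq.hat}) gives
\begin{equation}\label{eq.e}
\ell^a\psi(e)\in\mm\widehat{I}_\Oo.
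\end{equation}

Now apply (\ref{eq.hat}) to the thick ideal of all objects. It gives $e\psi(e)=e+y$ with $y\in\mm\, e\widehat{G}_\Oo$. There is a subring $\Oo'=\ZZ[\xi]$, $\xi\in\mu$, such that $y$ lies in the finite $\ZZ_\ell$-algebra $e\widehat{G}\otimes\Oo'$ and is nilpotent modulo $\ell$ in this algebra. Therefore $e+y$ is invertible in $e\widehat{G}_\Oo$. Since $\mm\widehat{I}_\Oo$ is an ideal, (\ref{eq.e}) implies
$$\ell^ae\in\widehat{I}\cap\mm\widehat{I}_\Oo=\ell\widehat{I}.$$
As $\widehat{G}$ is torsion free, $\ell^{a-1}e\in\widehat{I}$, which contradicts the choice of $a$.
\end{proof}

\begin{corollary}\label{nil}
For $\Bb$ and $\Ii$ as in Theorem \ref{local}, and for a prime $\ell\neq p$, every element of $G/I$ which is killed by a power of $\ell$ is nilpotent.
\end{corollary}
\begin{proof}
Such an element lies in every prime ideal of $G/I$ whose residue characteristic is not $\ell$. By Theorem \ref{local}, these include all the minimal prime ideals.
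\end{proof}

\section{Finite tensor categories and Hopf algebras}

Let $\Mm$ be a finite abelian category over $K$, that is, one equivalent to the category of finite dimensional modules over a finite dimensional algebra. Let $S_1,\dots,S_n$ be its simple objects and $P_1,\dots,P_n$ their projective covers. We denote by $C(\Mm)$ the Cartan matrix, with entries $\dim\Hom(P_i,P_j)=[P_j:S_i]$. Its cokernel is the quotient of $\Gr(\Mm)$ by the span of the classes of the projective objects. This cokernel is finite if and only if $\det C(\Mm)\neq 0$, and then its order is $|\det C(\Mm)|$. For a finite dimensional algebra $A$, we write $C(A)$ for the Cartan matrix of its category of modules.

In a finite tensor category the projective objects form a thick ideal \cite[Section 4.2]{EGNO}. To distinguish the semisimple case, we use the result of Lorenz and of Etingof and Ostrik mentioned in the introduction, in the following form \cite[Theorem 6.6.1]{EGNO}: {\it if a finite tensor category is not semisimple and admits an isomorphism of additive functors ${\rm Id}\simeq(-)^{**}$, then its Cartan matrix is singular over $K$.} A braided category has such an isomorphism, namely the Drinfeld morphism \cite[Sections 8.9--8.10]{EGNO}. In particular, for braided categories in characteristic $0$ the determinant is always $0$ or $1$. From now on we assume that $p>0$.

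\begin{theorem}\label{main}
Let $\Bb$ be a braided finite tensor category over an algebraically closed field of characteristic $p>0$. Then exactly one of the following holds:\\
(i) $\Bb$ is semisimple, and $\det C(\Bb)=1$.\\
(ii) $\det C(\Bb)=\pm p^r$ for some $r\geq 1$.\\
(iii) $\det C(\Bb)=0$.\\
In particular, if $C(\Bb)$ is singular modulo one prime different from $p$, then it is singular over $\ZZ$.
\end{theorem}
\begin{proof}
If $\Bb$ is semisimple, then $C(\Bb)$ is the identity matrix. Assume that $\Bb$ is not semisimple and that $\det C(\Bb)\neq 0$. Let $\Ii$ be the thick ideal of projective objects. Then $\Gr(\Bb)/I$ is a finite ring with $|\det C(\Bb)|$ elements. By Theorem \ref{char}, its identity element is killed by a power of $p$, and hence so is the whole ring. Thus $|\det C(\Bb)|=p^r$ for some $r\geq 0$. The result quoted above gives $r\geq 1$.
\end{proof}

\begin{corollary}\label{hopf}
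Let $H$ be a finite dimensional quasitriangular Hopf algebra, or quasitriangular quasi-Hopf algebra, over $K$.\\
(i) $\det C(H)$ is $0$ or $\pm p^r$, $r\geq 0$.\\
(ii) Suppose that a prime $\ell\neq p$ divides the dimensions of all finite dimensional projective $H$-modules. Then $\det C(H)=0$. Moreover, there is a homomorphism $\varphi$ from the Grothendieck ring of $H$ onto an order in a number field, which vanishes on the projective modules and satisfies $\varphi([V])\equiv\dim V$ for all $V$, modulo a maximal ideal containing $\ell$.
\end{corollary}
\begin{proof}
The finite dimensional $H$-modules form a braided finite tensor category, so (i) follows from Theorem \ref{main}. For (ii), let $\nn$ be the kernel of the ring homomorphism $G\rightarrow\FF_\ell$ given by the dimension. It contains the ideal $I$ spanned by the projective modules. Take $\mathfrak{q}$ as in Theorem \ref{local}, and let $\varphi$ be the projection onto $G/\mathfrak{q}$. This is an infinite quotient of $G/I$, so $\det C(H)=0$.
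\end{proof}

This applies to the group algebra of any finite group scheme, and to the Drinfeld double $D(H)$ of any finite dimensional Hopf algebra $H$.

\subsection*{Further applications to categories without a braiding}

A finite module category $\Mm$ over a finite tensor category is called {\it exact} if $P\otimes M$ is projective for every projective object $P$ of the tensor category and every object $M$ of $\Mm$ \cite{EO}.

\begin{theorem}\label{module}
Let $\Bb$ be a braided finite tensor category with $\det C(\Bb)\neq 0$. There is an integer $a\geq 0$ such that $p^a$ kills the cokernel of $C(\Mm)$ for every exact $\Bb$-module category $\Mm$. In particular, $\det C(\Mm)$ is a power of $p$, up to sign.
\end{theorem}
\begin{proof}
By Theorem \ref{char}, we have $p^a=[P]-[Q]$ in $\Gr(\Bb)$ for some $a$ and some projective objects $P,Q$. Since $\Gr(\Mm)$ is a $\Gr(\Bb)$-module, $p^a[M]=[P\otimes M]-[Q\otimes M]$ for every object $M$. Both objects on the right are projective.
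\end{proof}

\begin{corollary}\label{center}
Let $\Cc$ be a finite tensor category whose Drinfeld center $\Zz(\Cc)$ has nonzero Cartan determinant. Then $\det C(\Cc)$ is a power of $p$, up to sign.
\end{corollary}
\begin{proof}
We use the following facts from \cite{EO}: $\Zz(\Cc)$ is a braided finite tensor category, the forgetful functor $\Zz(\Cc)\rightarrow\Cc$ is surjective, and a surjective tensor functor between finite tensor categories preserves projective objects. Thus $\Cc$ is an exact $\Zz(\Cc)$-module category, and Theorem \ref{module} applies.
\end{proof}

\begin{corollary}
Let $L$ be a Hopf subalgebra of a finite dimensional quasitriangular Hopf algebra $H$ with $\det C(H)\neq 0$. Then $\det C(L)$ is a power of $p$, up to sign. The greatest common divisor of the dimensions of the finite dimensional projective $L$-modules is also a power of $p$.
\end{corollary}
\begin{proof}
By the Nichols--Zoeller theorem \cite{NZ}, $H$ is free over $L$, so projective $H$-modules are projective over $L$. Hence the finite dimensional $L$-modules form an exact module category over the finite dimensional $H$-modules, and Theorem \ref{module} gives the first assertion. It also gives projective $L$-modules $P,Q$ with $p^a[K]=[P]-[Q]$, so that $\dim P-\dim Q=p^a$.
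\end{proof}

\section{Examples and remarks}

We first recover the classical case, and then show that the statements above cannot be strengthened in the obvious ways.

\begin{example}
For a finite group $\Gamma$, the Brauer characters of the indecomposable projective modules are linearly independent, so $\det C(K\Gamma)\neq 0$. Theorem \ref{main} then shows that $|\det C(K\Gamma)|$ is a power of $p$, with no use of an induction theorem.
\end{example}

\begin{example}
Let $H$ be the group algebra of the group scheme $\alpha_p\rtimes\mu_m$, where $\mu_m$ acts on $\alpha_p$ by scaling. An $H$-module is a $\ZZ/m$-graded module over $K[x]/(x^p)$, with $x$ of degree $1$. Thus $G=\ZZ[t]/(t^m-1)$, and the Cartan matrix is that of the multiplication by $1+t+\dots+t^{p-1}$. Therefore
$$\det C(H)=p\prod_{z^m=1,\ z\neq 1}\frac{1-z^p}{1-z},$$
where $z$ runs over complex roots of unity. This equals $p$ if $p$ does not divide $m$, and it equals $0$ otherwise. So cases (ii) and (iii) of Theorem \ref{main} both occur for cocommutative Hopf algebras.
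\end{example}

\begin{example}
Let $p$ be odd, and let $H$ be the restricted enveloping algebra of $\mathfrak{sl}_2$. Its Cartan matrix consists of one block $(1)$ and $(p-1)/2$ blocks
$\left(\begin{smallmatrix}2&2\\2&2\end{smallmatrix}\right)$; see \cite{L}. The cokernel is $(\ZZ\oplus\ZZ/2)^{(p-1)/2}$. Hence, when the determinant is $0$, the nonzero elementary divisors need not be powers of $p$. In particular, ``nilpotent'' cannot be replaced by ``zero'' in Corollary \ref{nil}.
\end{example}

\begin{example}
Let $p$ be odd, and let $H$ be Sweedler's four dimensional Hopf algebra, which is triangular. Its two indecomposable projective modules have dimension $2$, so the hypothesis of Corollary \ref{hopf}(ii) holds with $\ell=2$. Here $G=\ZZ[t]/(t^2-1)$ and $I=(1+t)$. The homomorphism $\varphi$ is the superdimension, $t\mapsto-1$.
\end{example}

\begin{remark}
The hypothesis of Corollary \ref{center} is used only to find a nonzero integer in the span of the projective objects of $\Zz(\Cc)$. If one knows only that $\det C(\Cc)\neq 0$, there is a relation $m=[P]-[Q]$ in $\Gr(\Cc)$, with $m\neq 0$ and $P,Q$ projective. But this relation comes from composition series in $\Cc$, which need not be preserved by half-braidings. The proof of Proposition \ref{psi}(i) does not apply to such series, and we leave the question of the introduction open in this generality.
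\end{remark}

\begin{thebibliography}{EGNO}

\bibitem[At]{At} M.~F.~Atiyah, {\it Power operations in $K$-theory}, Quart. J. Math. Oxford (2) 17 (1966), 165--193.

\bibitem[Be]{Be} D.~J.~Benson, {\it Lambda and psi operations on Green rings}, J. Algebra 87 (1984), 360--367.

\bibitem[BEO]{BEO} D.~Benson, P.~Etingof, V.~Ostrik, {\it New incompressible symmetric tensor categories in positive characteristic}, Duke Math. J. 172 (2023), 105--200.

\bibitem[Br]{Br} R.~Brauer, {\it On the Cartan invariants of groups of finite order}, Ann. of Math. 42 (1941), 53--61.

\bibitem[EGNO]{EGNO} P.~Etingof, S.~Gelaki, D.~Nikshych, V.~Ostrik, {\it Tensor Categories}, Math. Surveys and Monographs 205, Amer. Math. Soc., 2015.

\bibitem[EO]{EO} P.~Etingof, V.~Ostrik, {\it Finite tensor categories}, Moscow Math. J. 4 (2004), 627--654.

\bibitem[J]{J} A.~Joyal, {\it $\delta$-anneaux et vecteurs de Witt}, C. R. Math. Rep. Acad. Sci. Canada 7 (1985), 177--182.

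\bibitem[Ke]{Ke} M.~Kervaire, {\it Op\'erations d'Adams en th\'eorie des repr\'esentations lin\'eaires des groupes finis}, Enseign. Math. 22 (1976), 1--28.

\bibitem[L]{L} M.~Lorenz, {\it Representations of finite-dimensional Hopf algebras}, J. Algebra 188 (1997), 476--505.

\bibitem[NZ]{NZ} W.~D.~Nichols, M.~B.~Zoeller, {\it A Hopf algebra freeness theorem}, Amer. J. Math. 111 (1989), 381--385.

\bibitem[Se]{Se} J.-P.~Serre, {\it Linear Representations of Finite Groups}, Graduate Texts in Math. 42, Springer, 1977.

\end{thebibliography}
\end{document}
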